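# Short Proofs for Submodular Maximization over Matroid Intersection Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri, Rohwedder, Singer, Vondrák and Zenklusen recently gave two algorithms for maximizing a monotone submodular function over the common independent sets of size $K$ of two matroids. One finds a set of size at least $(1-\epsilon)K$ with a $1/2-\epsilon$ fraction of the optimal value. The other keeps the size exactly $K$ by a reduction to Submodular Orienteering. We give short proofs of both theorems.

For the first, we show that ordinary local search among the sets of one fixed size $\lceil(1-\epsilon)K\rceil$ suffices. It needs no estimate of the optimum, and its analysis needs no decomposition into feasible paths and cycles. The swaps also shrink from size $O(1/\epsilon^2)$ to $O(1/\epsilon)$. For the second, we turn an orienteering walk into a better solution with a single weighted matroid intersection.

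## 1 Introduction

Let $\mathcal M_1=(E,\mathcal I_1)$ and $\mathcal M_2=(E,\mathcal I_2)$ be matroids, and let $f\colon 2^E\to\mathbb R_+$ be monotone and submodular. We want to maximize $f$ over the common independent sets of a prescribed size $K$. Perfect matchings of a bipartite graph are the basic example.

The size requirement is an obstacle to local search. A stretch of a long alternating cycle that brings $p$ edges into a matching pushes $p+1$ edges out, so small improving steps tend to shrink the solution. Chekuri, Rohwedder, Singer, Vondrák and Zenklusen [CRS+26] overcame this in two ways. They allow a limited number of shrinking steps, or they find long cycles with an algorithm for Submodular Orienteering. This paper simplifies both arguments.

### 1.1 Related work

Without a size requirement, Lee, Sviridenko and Vondrák [LSV10] obtained a $(1/2-\epsilon)$-approximation by local search. Their main structural lemma covers the symmetric difference of two common independent sets uniformly by feasible paths and cycles. These are then cut into short pieces at all possible offsets. With a size requirement, Mahabadi, Sarkar and Tarnawski [MST25] obtained an $\Omega(\epsilon)$ fraction of the optimum at size about $(1-\epsilon)K$.

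The improvement to $1/2-\epsilon$ in [CRS+26] uses two kinds of swaps. A shrinking swap is accepted only if its gain exceeds a threshold computed from a guess of the optimum. The analysis takes the structural lemma of [LSV10], together with a further property extracted from its proof. It then cuts the paths, counts the shrinking pieces, and sums the resulting inequalities.

We borrow the following ideas.

- The average of the single swaps along a cycle lies in both matroid polytopes, and so can be rounded by Edmonds' theorem. This observation is from the orienteering reduction in [CRS+26, Section 4.1], and is related to [CVZ11]. We apply it to walks, both open and closed.
- Averaging over all offsets of a short piece is as in [LSV10].
- We bound $f$ from below by Edmonds' greedy vector [Edm70]. Maximizing such bounds is the method of [IJB13], and similar weights are used for local search in [FW26, ST26].
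- Our orienteering instance, up to the rounding of its lengths, and the final sum over cycles in Section 4 are those of [CRS+26].

### 1.2 Our contributions

**Submodular Matroid Intersection Basis:** The matroids and $f$ are given by oracles. Write
$$\mathcal F_k=\{S\in\mathcal I_1\cap\mathcal I_2: |S|=k\}.$$
We assume that $K\ge1$ and $\mathcal F_K\neq\emptyset$, and set $\mathrm{OPT}=\max\{f(S):S\in\mathcal F_K\}$.

**Submodular Orienteering:** The input is a digraph with nonnegative arc lengths, a budget $L$, vertices $s,t$ (possibly equal), and a monotone submodular reward function on vertex sets. A walk from $s$ to $t$ is *admissible* if its length is at most $L$. The reward of a walk $W$ is that of its vertex set $V(W)$. For $\alpha\ge1$, an *$\alpha$-oracle* returns an admissible walk whose reward is at least $1/\alpha$ times that of every admissible walk with at most $2K$ arcs.

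The first result is the main bicriteria theorem of [CRS+26], with the running time improved from $|E|^{O(1/\epsilon^2)}$.

**Theorem 1.** *For every $\epsilon\in(0,1/2)$, one can find in time $|E|^{O(1/\epsilon)}$ a set $T\in\mathcal I_1\cap\mathcal I_2$ with $(1-\epsilon)K\le|T|\le K$ and $f(T)\ge(1/2-\epsilon)\,\mathrm{OPT}$.*

The new idea is to give up the $\epsilon K$ elements at the start and never change the size again. The optimum is then larger than the current solution by a factor of at least $1+1/p$, with $p=O(1/\epsilon)$. On average, this surplus pays for the element lost at the end of a stretch of length $p$. Lemma 6 makes this precise.

To compete with all common independent sets of size *at least* $K$, run the algorithm for every feasible size $K'\ge K$ and keep the best output.

The second result is the reduction of [CRS+26], with the same ratio and the same oracle.

**Theorem 2.** *For every constant $\epsilon\in(0,1]$, one can find a set $T\in\mathcal F_K$ with $f(T)\ge \mathrm{OPT}/(\alpha+1+\epsilon)$ using polynomial time and polynomially many calls to an $\alpha$-oracle. Each call has $|E|$ vertices, and its lengths and budget are integers bounded by $O(K^2/\epsilon)$.*

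The original proof shortens the oracle's walk, splits it into simple cycles, selects a cycle, and covers it fractionally by feasible exchanges. We replace these four steps by the short Lemma 7. The algorithms of [CP05, RZ26] can serve as the oracle, exactly as in [CRS+26]. We do not revisit the hardness result or the fairness applications of that paper.

Our proofs use two textbook facts about matroids, stated below. Both are also used in [CRS+26]. Neither involves $f$, and neither asserts that small exchanges feasible in both matroids exist.

## 2 Preliminaries

We write $\mathbf 1_S$ for the incidence vector of $S$, $\mathbf 1_e$ for $\mathbf 1_{\{e\}}$, and $[m]$ for $\{1,\dots,m\}$. For $x\in\mathbb R^E$, let $x(S)=\sum_{e\in S}x(e)$.

**Submodular functions:** We assume $f(\emptyset)=0$, since a guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$. For $T\subseteq E$, the function $f_T(A)=f(T\cup A)-f(T)$ is monotone, submodular and subadditive.

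**Fact 3** (greedy vector [Edm70]). *Given $T,A\subseteq E$, list $E$ as $e_1,\dots,e_n$, with $T$ first and $A\setminus T$ next. Let $E_i=\{e_1,\dots,e_i\}$ and $w(e_i)=f(E_i)-f(E_{i-1})$. Then $w\ge0$, and*
$$w(T)=f(T),\qquad w(A\setminus T)=f_T(A),\qquad w(S)\le f(S)\ \text{ for all } S\subseteq E.$$

*Proof.* Monotonicity gives $w\ge0$, and both equalities are telescoping sums. For $e_i\in S$, submodularity gives $w(e_i)\le f(S\cap E_i)-f(S\cap E_{i-1})$. Summing over $e_i\in S$ gives the inequality. ∎

We call $w$ a *greedy vector for $(T,A)$*.

**Matroids:** We use Brualdi's exchange property for a single matroid.

**Fact 4** ([Bru69]; [Sch03, Corollary 39.12a]). *If $B$ and $O$ are independent sets of equal size in a matroid, there is a bijection $\varphi\colon B\to O$, fixing $B\cap O$ pointwise, such that $B-b+\varphi(b)$ is independent for every $b\in B$.*

**Matroid intersection:** Let $P_i=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal I_i\}$. This polytope is down-closed: if $0\le x\le y$ and $y\in P_i$, then $x\in P_i$.

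**Fact 5** ([Edm70]; [Sch03, Sections 41.3–41.4]). *Let $k$ be an integer, let $x\in P_1\cap P_2$ with $x(E)=k$, and let $w\in\mathbb R^E$. Then $x$ is a convex combination of incidence vectors of sets in $\mathcal F_k$. In particular, some $S\in\mathcal F_k$ contained in the support of $x$ has $w(S)\ge w\cdot x$. Moreover, a set of maximum weight in $\mathcal F_k$ can be found in polynomial time.*

These are Edmonds' description of the common base polytope and the weighted matroid intersection algorithm, applied to the matroids truncated to rank $k$.

## 3 The bicriteria approximation

This section proves Theorem 1. Set
$$p=\lceil 2/\epsilon\rceil,\qquad k=\lceil(1-\epsilon)K\rceil.$$
If $K<2/\epsilon$, we find an optimal solution by enumeration. Otherwise $1\le k\le(1-\epsilon/2)K$, and hence $K/k\ge1+\epsilon/2\ge1+1/p$.

### 3.1 Local search at a fixed cardinality

> **Algorithm 1.** Start with any $T\in\mathcal F_k$. Repeat $\lceil K/\epsilon\rceil$ times: replace $T$ by a set $S$ that maximizes $f(S)$ subject to $S\in\mathcal F_k$ and $|S\setminus T|\le2p$. Return $T$.

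Since $|T\setminus S|=|S\setminus T|$, each round takes time $|E|^{O(p)}$ by enumeration. The output has the required size. To bound its value, we need only the following lemma about linear functions.

**Lemma 6.** *Let $k,K,p$ be positive integers with $K/k\ge1+1/p$. Let $T\in\mathcal F_k$, $O\in\mathcal F_K$ and $w\in\mathbb R^E$. Then there is a set $S\in\mathcal F_k$ with $|S\setminus T|\le2p$ and*
$$w(S)-w(T)\ \ge\ \frac1K\Big(\frac kK\,w(O)-w(T)\Big).$$

*Proof of Theorem 1.* The value $f(T)$ never decreases, because $S=T$ is always allowed. Consider a round that begins with $f(T)<(1/2-\epsilon)\mathrm{OPT}$. Let $O\in\mathcal F_K$ be optimal, and let $w$ be a greedy vector for $(T,O)$. Then $w(T)=f(T)$ and $w(O)\ge f_T(O)\ge\mathrm{OPT}-f(T)$. The set $S$ of Lemma 6 therefore satisfies
$$f(S)-f(T)\ \ge\ w(S)-w(T)\ \ge\ \frac{(1-\epsilon)(\mathrm{OPT}-f(T))-f(T)}K\ \ge\ \frac{\epsilon\,\mathrm{OPT}}K.$$
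If the output had value below $(1/2-\epsilon)\mathrm{OPT}$, all $\lceil K/\epsilon\rceil$ rounds would gain this much. The output would then have value at least $\mathrm{OPT}$, a contradiction. ∎

### 3.2 Proof of Lemma 6

We construct $K$ points of $P_1\cap P_2$, each using at most $p$ elements outside $T$, whose average has the desired size and weight. We then round a mixture of two of them.

**Single swaps.** Write $T=\{t_1,\dots,t_k\}$. Let $u_j=\mathbf 1_{t_j}$ for $j\le k$, and let $u_j=0$ for $k<j\le K$. For each $i\in\{1,2\}$, we can list $O$ as $o^i_1,\dots,o^i_K$ so that
$$\mathbf 1_T-u_j+\mathbf 1_{o^i_j}\in P_i\qquad\text{for all } j\in[K].$$
Indeed, extend $T$ to a set $B=\{t_1,\dots,t_K\}\in\mathcal I_i$, apply Fact 4 to $B$ and $O$ in $\mathcal M_i$, and put $o^i_j=\varphi(t_j)$. The displayed vector is nonnegative and at most the incidence vector of $B-t_j+\varphi(t_j)$, so it lies in $P_i$.

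Let $a_j=\mathbf 1_{o^1_j}$, and let $\sigma$ be the permutation of $[K]$ with $o^1_j=o^2_{\sigma(j)}$. Then $\sum_ja_j=\mathbf 1_O$ and $\sum_ju_j=\mathbf 1_T$, and for every $j$,
$$\mathbf 1_T+a_j-u_j\in P_1,\qquad \mathbf 1_T+a_j-u_{\sigma(j)}\in P_2.\tag{1}$$

**Following $\sigma$ for $p$ steps.** Let $q=pK/k$, so that $q\ge p+1$. For $j\in[K]$, write $j_h=\sigma^h(j)$; these indices may repeat. Define
$$z_j=\mathbf 1_T+\frac1q\sum_{h=0}^{p-1}\big(a_{j_h}-u_{j_h}\big)-\frac{q-p}{q}\,u_{j_p}.$$
Each subtracted vector is at most $\mathbf 1_T$, and their coefficients add up to $1$. Thus $z_j\ge0$. Because $q-p\ge1$, we also have
$$z_j\le\mathbf 1_T+\frac1q\sum_{h=0}^{p-1}\big(a_{j_h}-u_{j_h}\big)
\qquad\text{and}\qquad
z_j\le\mathbf 1_T+\frac1q\sum_{h=0}^{p-1}\big(a_{j_h}-u_{j_{h+1}}\big).$$
Each right-hand side is a convex combination of $\mathbf 1_T$ and $p$ vectors from (1). The first lies in $P_1$ and the second in $P_2$. Hence $z_j\in P_1\cap P_2$. Its support has at most $p$ elements outside $T$.

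Since each $\sigma^h$ is a permutation, the average of these points is
$$\bar z=\frac1K\sum_{j=1}^Kz_j=\mathbf 1_T+\frac1K\Big(\frac pq\,\mathbf 1_O-\mathbf 1_T\Big)=\mathbf 1_T+\frac1K\Big(\frac kK\,\mathbf 1_O-\mathbf 1_T\Big).\tag{2}$$
In particular, $\bar z(E)=k$.

**Rounding.** The convex hull of the $K$ points $(z_j(E),\,w\cdot z_j)\in\mathbb R^2$ contains $(k,\,w\cdot\bar z)$. Its highest point with first coordinate $k$ is on its boundary, and so lies on a segment between two of the $K$ points, possibly equal. Therefore some convex combination $z$ of two of the $z_j$ has $z(E)=k$ and $w\cdot z\ge w\cdot\bar z$.

By Fact 5, the support of $z$ contains a set $S\in\mathcal F_k$ with $w(S)\ge w\cdot\bar z$. This set has at most $2p$ elements outside $T$, and (2) gives the claimed bound on its weight. ∎

## 4 Exact cardinality via Submodular Orienteering

This section proves Theorem 2. We start from a set $B\in\mathcal F_K$ that maximizes $\sum_{e\in B}f(\{e\})$. This sum is at least $\mathrm{OPT}$ by subadditivity and at most $Kf(B)$ by monotonicity, so $f(B)\ge\mathrm{OPT}/K$. If $f(B)=0$ or $\alpha\ge K$, we return $B$. Otherwise set $\delta=\epsilon/(3\alpha)$, so that $1\le1/\delta\le3K/\epsilon$.

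### 4.1 From closed walks to better solutions

For the current set $B\in\mathcal F_K$, let $\mathcal D(B)$ be the exchange digraph on $E$. For $b\in B$ and $e\notin B$, it has the arc $(b,e)$ if $B-b+e\in\mathcal I_1$, and the arc $(e,b)$ if $B-b+e\in\mathcal I_2$.

Fix an order of $B$ and use it in all greedy vectors for pairs $(B,A)$. The values $w(b)$ for $b\in B$ then do not depend on $A$. Set
$$\theta=\delta f(B)/K,\qquad \ell(b)=\lfloor w(b)/\theta\rfloor+1\quad(b\in B).$$
Arcs entering $b\in B$ get length $\ell(b)$, and all other arcs get length $0$. Since $w(B)=f(B)$, we have
$$\ell(b)\ge1,\qquad w(b)\le\theta\,\ell(b),\qquad \theta\,\ell(B)\le(1+\delta)f(B).\tag{3}$$

**Lemma 7.** *Let $L\ge1$, and let $W$ be a closed walk in $\mathcal D(B)$ that starts in $B$ and has length at most $L$. Let $w$ be a greedy vector for $(B,V(W))$, and let $B_W$ maximize $w$ over $\mathcal F_K$. Then*
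$$f(B_W)\ge f(B)+\frac{f_B(V(W))}{L}-\theta.$$

*Proof.* Write $W=(b_0,e_1,b_1,\dots,e_m,b_m)$ with $b_m=b_0$, where vertices may repeat. By (3), $m\le\sum_{h=1}^m\ell(b_h)\le L$. Consider
$$x=\mathbf 1_B+\frac1L\sum_{h=1}^m\big(\mathbf 1_{e_h}-\mathbf 1_{b_{h-1}}\big)=\mathbf 1_B+\frac1L\sum_{h=1}^m\big(\mathbf 1_{e_h}-\mathbf 1_{b_h}\big).$$
The first expression is a convex combination of the incidence vectors of $B$ and the sets $B-b_{h-1}+e_h\in\mathcal I_1$, so $x\in P_1$. Likewise, the second shows that $x\in P_2$. As $x(E)=K$, Facts 3 and 5 give
$$f(B_W)\ge w(B_W)\ge w\cdot x=f(B)+\frac1L\sum_{h=1}^m w(e_h)-\frac1L\sum_{h=1}^m w(b_h).$$
The first sum is at least $w(V(W)\setminus B)=f_B(V(W))$. The second is at most $\theta L$ by (3). ∎

### 4.2 The full algorithm

> **Algorithm 2.** Starting from the set $B$ above, repeat the following steps.
>
> 1. Compute $\mathcal D(B)$, $\theta$ and $\ell$.
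> 2. For every $b\in B$ and $L\in[\ell(B)]$, call the oracle on $\mathcal D(B)$ with $s=t=b$, budget $L$ and reward $f_B$. For the returned walk $W$, compute $B_W$ by weighted matroid intersection.
> 3. If some $B_W$ has $f(B_W)>f(B)+\delta\theta$, replace $B$ by it. Otherwise return $B$.

### 4.3 Approximation guarantee

Let $B$ be the output. By Lemma 7, every call in the last iteration returned a walk with
$$f_B(V(W))\le(1+\delta)\theta L.\tag{4}$$

Let $O\in\mathcal F_K$ be optimal. Let $\varphi_1,\varphi_2\colon B\to O$ be the bijections of Fact 4 for the two matroids. The arcs $(b,\varphi_1(b))$ and $(\varphi_2(b),b)$ for $b\in B\setminus O$ form vertex-disjoint cycles of $\mathcal D(B)$ that cover $B\,\Delta\,O$.

Each such cycle $C$ has at most $2K$ arcs and has length $L_C=\ell(V(C)\cap B)\in[\ell(B)]$. It is admissible for the call with budget $L_C$ and any $b\in V(C)\cap B$. The oracle's guarantee and (4) therefore give $f_B(V(C))\le\alpha(1+\delta)\theta L_C$. By subadditivity and (3),
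$$\mathrm{OPT}-f(B)\le f_B(O)\le\sum_Cf_B(V(C))\le\alpha(1+\delta)\,\theta\,\ell(B)\le\alpha(1+\delta)^2f(B).$$
Since $\alpha(1+\delta)^2\le\alpha(1+3\delta)=\alpha+\epsilon$, we obtain $\mathrm{OPT}\le(\alpha+1+\epsilon)f(B)$.

### 4.4 Running time

By (3), all lengths and budgets are at most $\ell(B)\le K(1+1/\delta)=O(K^2/\epsilon)$. An iteration makes $K\ell(B)$ oracle calls and solves as many weighted matroid intersection problems. Every iteration but the last multiplies $f(B)$ by more than $1+\delta^2/K$, and $f(B)$ stays between $\mathrm{OPT}/K$ and $\mathrm{OPT}$. Hence there are $O(K\delta^{-2}\log K)$ iterations. This completes the proof of Theorem 2. ∎

## 5 Tool disclosure

This paper was written by an AI model. The proofs do not rely on any computation.
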